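\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\it Definition}
\newtheorem{example}[theorem]{\it Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Exact perturbation and simploids for a family of Gibbs distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite set $\X\subset\R^d$ with positive weights $w$ carries the Gibbs
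distributions $p_\theta(x)\propto w(x)e^{\ip{\theta}{x}}$.
The methods known as perturb-and-MAP and follow-the-perturbed-leader imitate
$p_\theta$ by maximizing $\ip{\theta+\xi}{x}$, where the law of the noise
$\xi$ does not depend on $\theta$.
By the Gumbel-max trick the imitation can be made exact for independent
categorical variables.
In this paper we prove that there is no other exact case, even if the noise
has an arbitrary joint law and an arbitrary fixed potential is added to the
objective.
Already an approximation within constant factors forces $\X$ to be a
simploid, that is, the vertex set of a product of simplices.
This determines the networks and the matroids on which a perturbed leader can
reproduce exponential weights.
For spanning trees, permutations and Ising chains we also show that every
noise law has a worst-case total variation error exponentially close to one.

\medskip\par\noindent
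{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60E05; secondary 52B12, 60E10, 68Q32.
\end{abstract}

\section{Introduction}

A finite nonempty subset $\X$ of $\R^d$ is called a \emph{configuration},
and its convex hull is denoted by $P$.
Points of $\X$ need not be vertices of $P$, nor have integer coordinates.
All faces $G$ of $P$ are understood to be nonempty, and the configuration
$\X\cap G$ is also called a face of $\X$.
We write $G\vee x$ for the smallest face of $P$ containing $G$ and $x$.
Two configurations are \emph{isomorphic} if an affine bijection between their
affine hulls carries one onto the other.

Given finite nonempty sets $A_1,\ldots,A_r$, we identify
$(a_1,\ldots,a_r)\in A_1\times\cdots\times A_r$ with the tuple of unit
vectors $(e_{a_1},\ldots,e_{a_r})\in\R^{A_1}\times\cdots\times\R^{A_r}$.
We call a configuration a \emph{simploid} if it is isomorphic to such a
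product.
Thus, a simploid is the vertex set of a product of simplices, and the affine
functions on it are the additive functions $\sum_i f_i(a_i)$.
The \emph{square pyramid}
\begin{equation}\label{pyramid}
  \{(0,0,0)\}\cup\{(1,x_1,x_2): x_1,x_2\in\{0,1\}\}
\end{equation}
has five points in dimension three, and is not a simploid.

A weight function $w:\X\to(0,\infty)$ determines the \emph{Gibbs family}
\begin{equation*}
  p_\theta(x)=\frac{w(x)e^{\ip{\theta}{x}}}{Z(\theta)},
  \qquad
  Z(\theta)=\sum_{x\in\X}w(x)e^{\ip{\theta}{x}},
  \qquad\theta\in\R^d .
\end{equation*}
A \emph{perturbation} is a pair $(\xi,b)$ of a random vector $\xi$ in $\R^d$
and a nonrandom function $b:\X\to\R$, neither depending on $\theta$.
It is called \emph{linear} if $b=0$.
It produces, on a single probability space, random variables
\begin{equation}\label{argmax}
  Y_\theta\in\mathop{\rm argmax}_{x\in\X}\{\ip{\theta+\xi}{x}+b(x)\},
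  \qquad\theta\in\R^d,
\end{equation}
where ties may be broken by any rule.
We denote the law of $Y_\theta$ by $q_\theta$.
No independence, density or moment is assumed for $\xi$.

\begin{definition}\label{exact.def}
A perturbation is \emph{exact} if $q_\theta=p_\theta$ for Lebesgue almost
every $\theta$.
It is \emph{comparable} if there is a constant $K$ such that
$K^{-1}p_\theta(x)\le q_\theta(x)\le Kp_\theta(x)$
for every $x\in\X$ and almost every $\theta$.
\end{definition}

A standard Gumbel variable has distribution function $\exp(-e^{-t})$.
If $\gamma(a)$, $a\in A$, are independent standard Gumbel variables then the
maximizer of $\theta(a)+\gamma(a)$ takes the value $a$ with probability
proportional to $e^{\theta(a)}$.
This is the Gumbel-max trick~\cite{gumbel,mcfadden,yellott}.
It applies to any finite set, but it spends one random variable on each
point, and the sets of interest are exponentially large.
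Papandreou and Yuille~\cite{py} proposed to perturb only the low-order
parameters of a Markov field, so that \eqref{argmax} remains tractable.
They observed that this is exact when the variables are independent, and used
it as an approximation otherwise.
Hazan and Jaakkola~\cite{hj} and Hazan et al.~\cite{hosmj} obtained bounds on
$Z$ and a sequential rejection sampler from such perturbations.
Berthet et al.~\cite{berthet} studied linear perturbations of an arbitrary
polytope as a substitute for its Gibbs family.

The same two families appear in online learning, where $p_\theta$ is played
by the exponential weights algorithm Hedge~\cite{fs} and $q_\theta$ by the
perturbed leader~\cite{kv}.
The open problem of Kuzmin and Warmuth~\cite{kw} concerns whether a perturbed
leader can do as well as Hedge, and the most direct way to do so would be to
have the same distribution.
In discrete choice theory Chang et al.~\cite{cns} showed that affine
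independence of $\X$ is the condition for random coefficient models to
approximate all random utility models.
To our knowledge it has not been determined which Gibbs families have an
exact perturbation.
The answer, obtained by combining Theorems~\ref{exact.thm}
and~\ref{comp.thm}, is that \emph{$\X$ must be a simploid and $w$ must be a
product over its factors}, and that the Gumbel noise is then the only choice.

\begin{figure}[h]\begin{center}
\tikzset{vtx/.style={draw,circle,inner sep=1.5pt}}
\begin{tabular}{ccc}
\begin{tikzpicture}[thick,>=stealth]
  \node[vtx,label=left:$s$] (s) at (0,0) {};
  \node[vtx] (v) at (2,0) {};
  \node[vtx,label=right:$t$] (t) at (4,0) {};
  \draw[->] (s) to[bend left=25] (v);
  \draw[->] (s) to[bend right=25] (v);
  \draw[->] (v) to[bend left=25] (t);
  \draw[->] (v) to[bend right=25] (t);
\end{tikzpicture}
&\hspace{3ex}&
\begin{tikzpicture}[thick,>=stealth]
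  \node[vtx,label=left:$s$] (s) at (0,0) {};
  \node[vtx] (v) at (2,0) {};
  \node[vtx,label=right:$t$] (t) at (4,0) {};
  \draw[->] (s) to[bend left=25] (v);
  \draw[->] (s) to[bend right=25] (v);
  \draw[->] (v) to[bend left=25] (t);
  \draw[->] (v) to[bend right=25] (t);
  \draw[->] (s) to[bend left=55] (t);
\end{tikzpicture}
\\
(a) Square && (b) Square pyramid
\end{tabular}
\caption{Two networks and the configurations of their paths.}\label{net.fig}
\end{center}\end{figure}

\begin{example}
Let $\X$ consist of the edge incidence vectors of the paths from $s$ to $t$
in Figure~\ref{net.fig}, and let $w=1$.
In (a) the four paths form a simploid, and independent Gumbel variables on
the edges are exact.
In (b) the five paths form a square pyramid, and no joint law on the five
edges is exact.
\end{example}

In Section~\ref{exact.sec} we classify the exact perturbations of a simploid,
and express the Laplace transform of the noise as a ratio of two integrals.
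In Section~\ref{comp.sec} we compute how fast this ratio grows near each face
of $P$.
Since a Laplace transform is log-convex, the rates of growth constrain the
faces, and we find that only simploids have comparable perturbations.
Section~\ref{appl.sec} applies the result to paths, matroids and Markov
fields.
In Section~\ref{tv.sec} we show that a square pyramid prevents even the means
from agreeing, and that the total variation error approaches one on large
structures.
All the results concern distributions; we make no claim about optimal regret
bounds.

\section{Exact perturbation for simploids}\label{exact.sec}

This section is devoted to the following theorem.

\begin{theorem}\label{exact.thm}
Let $\X=A_1\times\cdots\times A_r$ be a simploid, and let $\gamma_i(a)$,
$1\le i\le r$, $a\in A_i$, be independent standard Gumbel variables.
Then $(\xi,b)$ is exact if and only if
\begin{enumerate}
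\renewcommand{\labelenumi}{(\roman{enumi})}
\item
$\log w$ and $b$ are additive; and
\item
the random functions $\ip{\xi}{x}+b(x)$ and $\log w(x)+\sum_i\gamma_i(a_i)$
of $x=(a_1,\ldots,a_r)$ have the same law modulo constant functions.
\end{enumerate}
\end{theorem}

\subsection{Cells and faces}

For an arbitrary configuration we define the \emph{cell} of $x\in\X$ by
\begin{equation*}
  C_x=\{\eta\in\R^d:\ip{\eta}{x}+b(x)\ge\ip{\eta}{x'}+b(x')
  \mbox{ for all }x'\in\X\}.
\end{equation*}
For each value of $\xi$ a tie in \eqref{argmax} occurs only when $\theta$ lies
on one of finitely many hyperplanes.
By Fubini's theorem ties have probability zero for almost every $\theta$, and
for such $\theta$
\begin{equation}\label{q.cell}
  q_\theta(x)=\Prob(\theta+\xi\in C_x).
\end{equation}
Hence Definition~\ref{exact.def} does not depend on the rule for ties.
Both $p_\theta$ and \eqref{q.cell} involve $\theta$ and $\xi$ only through
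the affine functions which they define on $\X$ modulo constants.
Therefore, the definition is invariant under isomorphism, and we may assume
$\dim P=d$ when convenient.
We may also add affine functions to $b$ and to $\log w$, compensating by a
translation of $\xi$.

In Lemma~\ref{face.lem} we allow any random function $\omega(x)$ in place of
$\ip{\xi}{x}+b(x)$.
The observation on ties remains valid in this generality.
A superscript $G$ indicates that $w$ and $\omega$ are restricted to
$\X\cap G$.

\begin{lemma}\label{face.lem}
Let $G$ be a face of $P$.
If $q_\theta=p_\theta$ for almost every $\theta$ then
$q^G_\theta=p^G_\theta$ for almost every $\theta$.
The same implication holds for the equality of their means.
\end{lemma}

\begin{proof}
Choose $\nu\in\R^d$ so that $G$ is the set of maximizers of $\ip{\nu}{\cdot}$
on $P$, and let the integer $l$ tend to infinity.
Then $p_{\theta+l\nu}\to p^G_\theta$.
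For every value of $\omega$ the maximizers over $\X$ at $\theta+l\nu$
eventually coincide with the maximizers over $\X\cap G$ at $\theta$.
Thus, $q_{\theta+l\nu}\to q^G_\theta$ whenever ties on $\X\cap G$ at $\theta$
have probability zero.
Almost every $\theta$ has this property and satisfies the hypothesis at all
the points $\theta+l\nu$.
\end{proof}

\begin{lemma}\label{square.lem}
If $(\xi,b)$ is exact on $\X=\{0,1\}^2$ then $b$ and $\log w$ are affine.
\end{lemma}

\begin{proof}
After replacing $x_2$ by $1-x_2$ if necessary and removing affine parts, we
can assume $b(x)=Jx_1x_2$ with $J\ge0$, and $w(x)=c^{x_1x_2}$ with $c>0$.
Lemma~\ref{face.lem} for the edges $\{x_2=0\}$ and $\{x_2=1\}$ gives
\begin{equation*}
  \Prob(\theta_1+\xi_1\le0)=\frac1{1+e^{\theta_1}},
  \qquad
  \Prob(\theta_1+\xi_1+J\le0)=\frac1{1+ce^{\theta_1}} .
\end{equation*}
Hence $\xi_1$ has the logistic distribution, and $c=e^J$.
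By symmetry $\xi_2$ is also logistic.

Let $D(u,v)=\Prob(e^{\xi_1}\le1/u,\ e^{\xi_2}\le1/v)$.
Since $J\ge0$, the cell of $(1,0)$ is the quadrant
$\{\eta_1\ge0,\ \eta_2\le-J\}$.
With $u=e^{\theta_1}$ and $v=ce^{\theta_2}$, exactness at $(1,0)$ reads
\begin{equation*}
  \frac1{1+v}-D(u,v)=\frac{u}{1+u+v/c+uv}.
\end{equation*}
We solve this equation for $D$, and repeat the argument at $(0,1)$, to get
\begin{equation*}
  1+v+\frac{cu(1+v)^2}{c+v}=\frac1{D(u,v)}=1+u+\frac{cv(1+u)^2}{c+u}
\end{equation*}
for almost all $u,v>0$.
The left-hand side is affine in $u$.
Therefore, $c+u$ divides $(1+u)^2$, which means $c=1$ and $J=0$.
\end{proof}

\subsection{Laplace transform of the noise}

Here we assume $\dim P=d$.
For $m\in P$ we set
\begin{equation*}
  \psi_m(\eta)=\max_{x\in\X}\ip{\eta}{x-m},\qquad\eta\in\R^d,
\end{equation*}
which is nonnegative and sublinear in $\eta$, and affine in $m$.
Suppose that $m$ lies in the relative interior of a face $G$, and let $\pi_G$
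be the orthogonal projection onto the linear space parallel to $G$.
Since $G$ contains a relative ball of some radius $c_m>0$ about $m$, we have
\begin{equation}\label{psi.lower}
  \psi_m(\eta)\ge c_m|\pi_G\eta| .
\end{equation}
For $m\in\interior P$, $x\in\X$ and $k\in\R^d$ we define
\begin{equation*}
  M(m)=\int_{\R^d}\frac{e^{\ip{\theta}{m}}}{Z(\theta)}\,d\theta,
  \qquad
  V_x(m)=\int_{C_x}e^{-\ip{\eta}{x-m}}\,d\eta,
  \qquad
  \varphi(k)=\E e^{\ip{k}{\xi}},
\end{equation*}
where $\varphi(k)=\infty$ is allowed.
For integer configurations $M$ is the Mellin transform studied by Nilsson and
Passare~\cite{np}.

We write $f\asymp g$ if each side is at most a constant multiple of the
other.
The function $\log Z(\theta)-\max_x\ip{\theta}{x}$ is bounded, and
\begin{equation}\label{psi.cell}
  0\le\psi_x\le B\quad\mbox{on $C_x$},\qquad B=\max b-\min b.
\end{equation}
Consequently, uniformly in $m\in\interior P$,
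\begin{equation}\label{mv.psi}
  M(m)\asymp\int_{\R^d}e^{-\psi_m(\eta)}\,d\eta,
  \qquad
  V_x(m)\asymp\int_{C_x}e^{-\psi_m(\eta)}\,d\eta .
\end{equation}
Both integrals are finite by \eqref{psi.lower} with $G=P$.

\begin{lemma}\label{laplace.lem}
Fix $x\in\X$, and suppose that
$K^{-1}p_\theta(x)\le q_\theta(x)\le Kp_\theta(x)$ for almost every $\theta$.
Then $C_x$ has nonempty interior, and
\begin{equation}\label{laplace}
  K^{-1}\,\frac{w(x)M(m)}{V_x(m)}\le\varphi(x-m)\le K\,\frac{w(x)M(m)}{V_x(m)},
  \qquad m\in\interior P .
\end{equation}
\end{lemma}

\begin{proof}
A polyhedron with empty interior is a null set.
If $C_x$ were null then \eqref{q.cell} would vanish for almost every $\theta$,
contrary to the hypothesis.
By Tonelli's theorem and the substitution $\eta=\theta+\xi$ we have
\begin{equation*}
  \int e^{-\ip{\theta}{x-m}}\,\Prob(\theta+\xi\in C_x)\,d\theta
  =\varphi(x-m)V_x(m),
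\end{equation*}
whereas $\int e^{-\ip{\theta}{x-m}}p_\theta(x)\,d\theta=w(x)M(m)$.
Comparing the integrands yields \eqref{laplace}.
\end{proof}

\subsection{Proof of Theorem~\ref{exact.thm}}

Under (i) and (ii) the maximization \eqref{argmax} separates into $r$
independent Gumbel-max tricks, and $p_\theta$ is the product of their laws.
Thus, the perturbation is exact.

Conversely, suppose that it is exact.
If we restrict two coordinates to two values each and fix all the others, we
obtain a square face.
By Lemmas~\ref{face.lem} and~\ref{square.lem} the mixed second differences of
$b$ and $\log w$ vanish on every such face.
Hence the increment of either function in one coordinate does not depend on
the other coordinates, which is (i).

We can now absorb $b$ and $\log w$ into $\xi$, and pass to an isomorphic
configuration with $\dim P=d$.
Lemma~\ref{laplace.lem} with $K=1$ shows that every exact linear perturbation
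has the same finite Laplace transform on the open set $x-\interior P$.
A probability law is determined by finite values of its Laplace transform on
a nonempty open set.
Since the Gumbel noise is exact, (ii) follows, and the proof is complete.

\section{Comparable perturbation only for simploids}\label{comp.sec}

We now allow an arbitrary configuration, and prove the main theorem.

\begin{theorem}\label{comp.thm}
The Gibbs family of $(\X,w)$ has a comparable perturbation if and only if
$\X$ is a simploid.
\end{theorem}

Replacing $w$ by $1$ changes $p_\theta(x)$ only by a bounded factor.
Thus, the Gumbel noise is comparable on a simploid for every $w$.
Until the end of Section~\ref{proof.sec} we assume that $(\xi,b)$ is
comparable and that $\dim P=d\ge1$.

\subsection{Rates of growth at faces}

We fix a point $o\in\interior P$, and approach a point $g\in P$ along
\begin{equation*}
  m_\varepsilon(g)=(1-\varepsilon)g+\varepsilon o\in\interior P,
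  \qquad0<\varepsilon\le1/2 .
\end{equation*}
The constants in this subsection may depend on $g$, but not on $\varepsilon$.

\begin{lemma}\label{order.lem}
If $g$ is in the relative interior of a face $G$ and $x\in\X$ then
\begin{equation*}
  M(m_\varepsilon(g))\asymp\varepsilon^{\dim G-d},
  \qquad
  V_x(m_\varepsilon(g))\asymp\varepsilon^{\dim(G\vee x)-d}.
\end{equation*}
\end{lemma}

\begin{proof}
We use \eqref{mv.psi}, in which
$\psi_{m_\varepsilon(g)}=(1-\varepsilon)\psi_g+\varepsilon\psi_o$,
and begin with $V_x$.
Put $H=G\vee x$ and $g'=(g+x)/2$.
A face contains $g'$ exactly when it contains both $g$ and $x$, and so $g'$ is
in the relative interior of $H$.
By \eqref{psi.cell} we have $\psi_g/2\ge\psi_{g'}-B/2$ on $C_x$.
Together with \eqref{psi.lower} this gives
\begin{equation*}
  \psi_{m_\varepsilon(g)}(\eta)
  \ge c_{g'}|\pi_H\eta|+\varepsilon c_o|\eta-\pi_H\eta|-B/2,
  \qquad\eta\in C_x .
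\end{equation*}
Integrating separately over the range and the kernel of $\pi_H$, we obtain the
upper bound of order $\varepsilon^{\dim H-d}$.

For the lower bound let $N$ be the normal cone of $H$, that is, the set of
$\nu$ for which every point of $H$ maximizes $\ip{\nu}{\cdot}$ on $P$.
It has dimension $d-\dim H$, and $\psi_g=\psi_x=0$ on it.
In particular $C_x+N\subseteq C_x$.
By Lemma~\ref{laplace.lem} the cell $C_x$ contains a ball $U$, and therefore
contains
\begin{equation*}
  U+\{\nu\in N:|\nu|\le1/\varepsilon\}.
\end{equation*}
The volume of this set is at least a constant multiple of
$\varepsilon^{\dim H-d}$.
By sublinearity $\psi_g$ and $\varepsilon\psi_o$ are bounded on it uniformly
in $\varepsilon$, and the lower bound follows.

The estimate of $M$ is obtained in the same way with $\R^d$, $G$ and $g$ in
place of $C_x$, $H$ and $g'$.
In this case the upper bound starts directly from
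$\psi_g(\eta)/2\ge c_g|\pi_G\eta|/2$.
\end{proof}

For a face $G$ and a point $x\in\X$ we set
$\rho(G,x)=\dim(G\vee x)-\dim G$.
By Lemmas~\ref{laplace.lem} and~\ref{order.lem} we have
\begin{equation}\label{phi.order}
  \varphi(x-m_\varepsilon(g))\asymp\varepsilon^{-\rho(G,x)}
\end{equation}
whenever $g$ is in the relative interior of $G$.

\subsection{Consequences of convexity}

The next two lemmas use the convexity of $\varphi$ and of $\log\varphi$,
respectively.

\begin{lemma}\label{level.lem}
For each facet $F$ there is an affine function $h_F$ which equals $0$ on $F$
and $1$ on $\X\setminus F$.
\end{lemma}

\begin{proof}
By \eqref{laplace} the convex function $\varphi$ is finite on
$z-\interior P$ for every $z\in\X$.
Hence it is finite, and so continuous, on the open convex set
$P-\interior P$.

Let $h$ be a nonzero affine function which is nonnegative on $P$ and vanishes
on $F$.
Suppose that $0<h(x)<h(x')$ for some $x,x'\in\X$, and choose $g$ in the
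relative interior of $F$.
For small $s>0$ we have $g+s(x'-x)\in\interior P$, and therefore,
\begin{equation*}
  x-g=\bigl(x+s(x'-x)\bigr)-\bigl(g+s(x'-x)\bigr)\in P-\interior P .
\end{equation*}
Then $\varphi(x-m_\varepsilon(g))$ stays bounded as $\varepsilon\to0$.
This contradicts \eqref{phi.order}, because $\rho(F,x)=1$.
Thus, $h$ is constant on $\X\setminus F$, and we can normalize it.
\end{proof}

\begin{lemma}\label{edge.lem}
If $[y,x]$ is an edge of $P$ and $G$ is a face containing $y$ then
$\dim(G\vee x)\le\dim G+1$.
\end{lemma}

\begin{proof}
Choose $g$ in the relative interior of $G$.
The midpoint $g'=(y+g)/2$ is also in the relative interior of $G$, and
$m_\varepsilon(g')$ is the midpoint of $m_\varepsilon(y)$ and
$m_\varepsilon(g)$.
The Cauchy--Schwarz inequality gives
\begin{equation*}
  \varphi(x-m_\varepsilon(g'))^2
  \le\varphi(x-m_\varepsilon(y))\,\varphi(x-m_\varepsilon(g)).
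\end{equation*}
Letting $\varepsilon\to0$ in \eqref{phi.order}, we find
$2\rho(G,x)\le\rho(\{y\},x)+\rho(G,x)$.
Since $\rho(\{y\},x)=1$, this is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{comp.thm}}\label{proof.sec}

Let $y$ be a vertex of $P$, and choose $d$ edges $[y,x_1],\ldots,[y,x_d]$
with linearly independent directions.
We introduce affine coordinates $(t_1,\ldots,t_d)$ in which $y$ is the origin
and $x_i$ is the $i$-th unit vector.
Let $F_i$ be the smallest face containing $y$ and all $x_j$ with $j\ne i$.
Applying Lemma~\ref{edge.lem} $d-1$ times, we get $\dim F_i\le d-1$.
Hence $F_i$ is a facet, it lies in $\{t_i=0\}$, and $h_{F_i}=t_i$.
It follows that $P$ lies in the orthant $\{t\ge0\}$ and contains its unit
simplex.
Thus, $F_1,\ldots,F_d$ are the only facets through $y$.
Since $y$ was arbitrary, every vertex lies on exactly $d$ facets.

By Lemma~\ref{level.lem} we also have $\X\subseteq\{0,1\}^d$ in these
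coordinates.
Kaibel and Wolff~\cite{kaibel} proved that a simple $0/1$-polytope is a
product of simplices, and in our situation this can be seen directly.
If a facet $F$ does not contain $y$ then the values of $h_F$ at
$y,x_1,\ldots,x_d$ show that
\begin{equation*}
  h_F=1-\sum_{i\in S_F}t_i,\qquad S_F=\{i:x_i\in F\}\ne\varnothing .
\end{equation*}
The vertex $x_i$ lies on $d-1$ facets through $y$, and hence on exactly one
other facet.
Therefore, the sets $S_F$ partition $\{1,\ldots,d\}$, and
\begin{equation*}
  P=\prod_{F\not\ni y}\Bigl\{t\in\R^{S_F}:t\ge0,\ \sum_{i\in S_F}t_i\le1\Bigr\}.
\end{equation*}
The points of $\{0,1\}^d$ in this polytope are exactly its vertices.
Thus, $\X$ is a simploid, and Theorem~\ref{comp.thm} is proved.

\subsection{Paths, bases and Markov fields}\label{appl.sec}

From now on we take $w=1$, and represent a family of sets by its incidence
vectors.
By Theorems~\ref{exact.thm} and~\ref{comp.thm} an exact perturbation exists if
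and only if the configuration is a simploid.
An additive function with two nonconstant summands takes at least three
values.
Hence a nonconstant $0/1$-valued affine function on a simploid depends on a
single factor.

By a \emph{network} we mean a finite acyclic directed multigraph in which
every edge lies on a path from $s$ to $t$.
The vertices common to all these paths cut it into consecutive \emph{blocks},
each of which is a network with its own source and sink.

\begin{corollary}\label{path.cor}
The paths of a network have an exact perturbation if and only if no block has
a vertex with at least two paths from the source of the block and at least
two paths to its sink.
\end{corollary}

\begin{proof}
The configuration is the product of those of the blocks, and each of the
latter is isomorphic to a face.
So it suffices to consider one block with at least two paths.
Then no edge, and no vertex other than $s$ and $t$, lies on all paths.

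Suppose that the paths form a simploid, and label each edge by the factor on
which its indicator depends.
Two edges with different labels occur together in some path.
Thus, edges with a common head, or with a common tail, have the same label.
At a vertex other than $s$ and $t$ the incoming indicators and the outgoing
indicators have the same nonconstant sum, and so their labels agree.
By connectedness there is only one label, and the paths are affinely
independent.
A vertex of the forbidden kind would give four paths forming a parallelogram.

Conversely, suppose that there is no such vertex.
On a given path take the first edge whose head is reached from $s$ by more
than one path.
Its tail has a unique path from $s$, and its head has a unique path to $t$.
Thus, every path has an edge of its own, and the paths are the vertices of a
simplex.
\end{proof}

\begin{corollary}\label{matroid.cor}
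The bases of a matroid have an exact perturbation if and only if the matroid
is a direct sum of uniform matroids of rank at most one or corank at most one.
In particular, there is none for the $k$-subsets of an $n$-set with
$2\le k\le n-2$, or for the spanning trees of $K_n$ with $n\ge4$.
\end{corollary}

\begin{proof}
The bases of each listed summand form a simplex.
Conversely, suppose that the bases form a simploid.
We discard loops and coloops, and group the remaining elements by the factor
on which they depend.
This expresses the matroid as a direct sum of matroids whose bases form
simplices.
Two bases adjacent on a base polytope differ by a single
exchange~\cite{ggms}.
A family of $k$-sets in which every two differ by a single exchange either has
$k-1$ common elements or lies within a set of size $k+1$.
Without loops and coloops these are the uniform matroids of rank one and of
corank one.
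\end{proof}

The \emph{Ising family} of a graph $(V,E)$ is the Gibbs family of the points
\begin{equation*}
  T(\sigma)=\bigl((\sigma_i)_{i\in V},(\sigma_i\sigma_j)_{ij\in E}\bigr),
  \qquad\sigma\in\{0,1\}^V .
\end{equation*}
The next corollary permits noise of any order.
It shows that exact noise has to link all pairs of sites in a component,
however sparse the graph may be.

\begin{corollary}\label{ising.cor}
Let $i$ and $j$ be distinct nonadjacent vertices in the same component.
Let $\omega$ be a random function on $\{0,1\}^V$ which is a sum of terms none
of which depends on both $\sigma_i$ and $\sigma_j$.
Then the maximizer of $\ip{\theta}{T(\sigma)}+\omega(\sigma)$ cannot have the
law $p_\theta$ for almost every $\theta$.
\end{corollary}

\begin{proof}
Take a shortest path $i,v_1,\ldots,v_l,j$.
We impose $\sigma_u=0$ for every $u$ off the path,
$\sigma_{v_1}=\cdots=\sigma_{v_l}$, $\sigma_{v_1}\le\sigma_i$ and
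$\sigma_{v_l}\le\sigma_j$.
Each condition says that a nonnegative affine function of $T(\sigma)$
vanishes, and so they define a face.
The face has one point with $\sigma_{v_1}=1$, and four points with
$\sigma_{v_1}=0$ on which $T$ is affine in $(\sigma_i,\sigma_j)$.
Thus, it is a square pyramid.
The function $\omega$ satisfies the only affine relation among these five
points, and hence restricts to a random affine function.
By Lemma~\ref{face.lem} exactness would give an exact linear perturbation of
the square pyramid, contrary to Theorem~\ref{comp.thm}.
\end{proof}

\section{Inexactness in mean and in total variation}\label{tv.sec}

In this section we continue with $w=1$, and consider linear perturbations.
For a linear loss only the mean of $Y_\theta$ matters, and in sampling one
may be content with a small total variation distance $d_{\rm TV}$.
We establish an obstruction to each of these weaker goals.

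\begin{proposition}\label{mean.prop}
If $\X$ has a face isomorphic to the square pyramid then no linear
perturbation satisfies $\E Y_\theta=\sum_x p_\theta(x)\,x$ for almost every
$\theta$.
\end{proposition}

\begin{theorem}\label{tv.thm}
For each configuration $\Q$ which is not a simploid there is $c>0$ with the
following property.
If $\X$ has a face isomorphic to the Cartesian power $\Q^n$ then every linear
perturbation of $\X$ satisfies
\begin{equation*}
  \sup_\theta d_{\rm TV}(p_\theta,q_\theta)\ge1-2e^{-cn}.
\end{equation*}
\end{theorem}

\subsection{Proof of Proposition~\ref{mean.prop}}

Suppose that the means agree.
By Lemma~\ref{face.lem} we can assume that $\X$ is the configuration
\eqref{pyramid}, and we write $\xi=(\xi_0,\xi_1,\xi_2)$.
The first coordinate of the mean determines the probability of the apex $0$.
Hence Lemma~\ref{laplace.lem} applies to $x=0$ with $K=1$.
We have
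\begin{equation*}
  Z(\theta)=1+e^{\theta_0}(1+e^{\theta_1})(1+e^{\theta_2}),
  \qquad
  C_0=\{\eta:\eta_0+\eta_1^++\eta_2^+\le0\}.
\end{equation*}
For $0<t<1/2$ the point $m=(2t,t,t)$ is interior.
Integrating first in the coordinate with index $0$, we obtain
\begin{align*}
  M(m)&=\Gamma(2t)\Gamma(1-2t)
  \left(\int_\R\frac{e^{tu}\,du}{(1+e^u)^{2t}}\right)^2
  =\frac{\Gamma(1-2t)\Gamma(t)^4}{\Gamma(2t)},\\
  V_0(m)&=\frac1{2t}\left(\int_\R e^{-t|u|}\,du\right)^2=\frac2{t^3}.
\end{align*}
Therefore, $L=2\xi_0+\xi_1+\xi_2$ satisfies
\begin{equation}\label{gamma}
  \E e^{-tL}=\frac{\Gamma(1-2t)\,\Gamma(1+t)^4}{\Gamma(1+2t)},
  \qquad0<t<1/2 .
\end{equation}

The right-hand side is analytic in the strip $-1<\mathop{\rm Re}t<1/2$, and so
is $\E[e^{-tL};L<0]$.
Thus, $\E[e^{-tL};L\ge0]$ has an analytic continuation to this strip.
The Laplace transform of a positive measure on $[0,\infty)$ is singular at its
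abscissa of convergence, if the latter is finite
\cite[Chapter~II, Theorem~5b]{widder}.
It follows that \eqref{gamma} holds for all $-1<t<1/2$.
But at $t=-1/2$ its right-hand side is zero and its left-hand side is
positive.
This contradiction proves the proposition.

\subsection{Finite tests}

Let $\Q$ be a configuration which is not a simploid, and assume that it spans
$\R^d$ affinely.
We turn Theorem~\ref{comp.thm} into a test with finitely many parameters by
the separation argument of revealed stochastic preference (cf.~\cite{mr}).

\begin{lemma}\label{test.lem}
There exist $\delta>0$, parameters $\theta_1,\ldots,\theta_N$ and functions
$s_j:\Q\to[-1,1]$ of mean zero under $p_{\theta_j}$ such that
\begin{equation*}
  \frac1N\sum_{j=1}^Ns_j(y_j)\ge\delta
\end{equation*}
whenever $\eta\in\R^d$ and each $y_j$ maximizes $\ip{\theta_j+\eta}{\cdot}$
on $\Q$.
\end{lemma}

\begin{proof}
Let $\theta_1,\theta_2,\ldots$ be dense in $\R^d$.
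For each $N$ only finitely many tuples $(y_1,\ldots,y_N)$ arise as in the
statement, and we regard each as a tuple of point masses.
If $(p_{\theta_1},\ldots,p_{\theta_N})$ is outside their convex hull for some
$N$ then a strictly separating functional, centered and rescaled, gives the
desired functions.

Otherwise, for each $N$ there is a finitely supported random vector $\xi^N$
such that
\begin{equation}\label{finite.exact}
  \Prob(\theta_j+\xi^N\in C_x)\ge p_{\theta_j}(x),
  \qquad x\in\Q,\ j\le N.
\end{equation}
Given $\varepsilon>0$ and a vertex $x$, we can choose $j$ with
$p_{\theta_j}(x)\ge1-\varepsilon$.
For $N\ge j$, with probability at least $1-\varepsilon$ we then have
$\ip{\xi^N}{x-x'}\ge-\ip{\theta_j}{x-x'}$ for all $x'\in\Q$.
As $x$ runs over the vertices, these inequalities confine $\xi^N$ to a bounded
set.
Thus, the sequence is tight, and a subsequence converges in law to some $\xi$.

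Since the cells are closed, $\xi$ satisfies \eqref{finite.exact} for all $j$,
and the function $\theta\mapsto\Prob(\theta+\xi\in C_x)$ is upper
semicontinuous.
Hence this function is at least $p_\theta(x)$ for every $\theta$.
By \eqref{q.cell} we get $q_\theta\ge p_\theta$, and so $q_\theta=p_\theta$,
for almost every $\theta$.
This contradicts Theorem~\ref{comp.thm}.
\end{proof}

\subsection{Proof of Theorem~\ref{tv.thm}}

First let $\X=\Q^n$ with noise $\xi=(\xi^{(1)},\ldots,\xi^{(n)})$, whose
components may be dependent.
For $J=(j_1,\ldots,j_n)\in\{1,\ldots,N\}^n$ we set
$\theta_J=(\theta_{j_1},\ldots,\theta_{j_n})$ and
\begin{equation*}
  E_J=\Bigl\{(y_1,\ldots,y_n)\in\Q^n:\sum_{i=1}^ns_{j_i}(y_i)\ge n\delta/2\Bigr\}.
\end{equation*}
Under $p_{\theta_J}$ the summands are independent with mean zero.
Hoeffding's inequality gives $p_{\theta_J}(E_J)\le e^{-cn}$ for every $J$,
where $c=\delta^2/8$.

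Next we choose $J$ uniformly and independently of $\xi$.
Let $u_i$ be the least value of $s_{j_i}$ on the maximizers of
$\ip{\theta_{j_i}+\xi^{(i)}}{\cdot}$.
Conditionally on $\xi$, the variables $u_i\in[-1,1]$ are independent, and by
Lemma~\ref{test.lem} each has mean at least $\delta$.
Hence $\sum_iu_i\ge n\delta/2$ with probability at least $1-e^{-cn}$.
Therefore, we can fix $J$ so that, with probability at least $1-e^{-cn}$, all
the maximizers at $\theta_J$ belong to $E_J$.
For this $J$ we have $q_{\theta_J}(E_J)-p_{\theta_J}(E_J)\ge1-2e^{-cn}$.

If $\Q^n$ is a face of $\X$, we apply this argument to the restricted noise,
and choose $\theta$ which restricts to $\theta_J$.
Along the parameters $\theta+l\nu$ in the proof of Lemma~\ref{face.lem} the
maximizers are eventually those on the face, and we obtain
\begin{equation*}
  \liminf_{l\to\infty}\bigl(q_{\theta+l\nu}(E_J)-p_{\theta+l\nu}(E_J)\bigr)
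  \ge1-2e^{-cn},
\end{equation*}
which completes the proof.

\begin{example}
Theorem~\ref{tv.thm} applies to each of the following families.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
The graph $K_n$ has a spanning subgraph made of $\lfloor(n-1)/3\rfloor$ copies
of $K_4$ with a common vertex and at most two pendant edges.
Its spanning trees form a face which is a power of the configuration of
$K_4$, and the latter is not a simploid by Corollary~\ref{matroid.cor}.
\item
The $3\times3$ permutation matrices are six points of affine dimension four,
whereas a simploid with six points has dimension three or five.
Block diagonal matrices give the $\lfloor n/3\rfloor$-th power of this
configuration as a face of the $n\times n$ permutation matrices.
\item
The Ising family of a path with three sites has a square pyramid as a face, as
in the proof of Corollary~\ref{ising.cor}.
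On a path with $n$ sites we obtain its $\lfloor(n+1)/4\rfloor$-th power by
setting every fourth site, and any sites left over, equal to $0$.
\end{enumerate}
Thus, in all three cases, whatever law is chosen for the noise, there is a
parameter at which the perturbed maximizer and the Gibbs distribution are at
total variation distance $1-e^{-\Omega(n)}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{berthet}
Q.~Berthet, M.~Blondel, O.~Teboul, M.~Cuturi, J.-P. Vert, and F.~Bach.
Learning with differentiable perturbed optimizers.
arXiv:2002.08676, 2020.

\bibitem{cns}
H.~Chang, Y.~Narita, and K.~Saito.
Approximating choice data by discrete choice models.
arXiv:2205.01882, 2022.

\bibitem{fs}
Y.~Freund and R.~E. Schapire.
A decision-theoretic generalization of on-line learning and an application to
boosting.
{\em J. Comput. System Sci.}, 55:119--139, 1997.

\bibitem{ggms}
I.~M. Gelfand, R.~M. Goresky, R.~D. MacPherson, and V.~V. Serganova.
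Combinatorial geometries, convex polyhedra, and Schubert cells.
{\em Adv. Math.}, 63:301--316, 1987.

\bibitem{gumbel}
E.~J. Gumbel.
{\em Statistical Theory of Extreme Values and Some Practical Applications}.
National Bureau of Standards, 1954.

\bibitem{hj}
T.~Hazan and T.~Jaakkola.
On the partition function and random maximum a-posteriori perturbations.
In {\em Proc. ICML}, 2012.

\bibitem{hosmj}
T.~Hazan, F.~Orabona, A.~D. Sarwate, S.~Maji, and T.~Jaakkola.
High dimensional inference with random maximum a-posteriori perturbations.
arXiv:1602.03571, 2016.

\bibitem{kaibel}
V.~Kaibel and M.~Wolff.
Simple 0/1-polytopes.
{\em European J. Combin.}, 21:139--144, 2000.

\bibitem{kv}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
{\em J. Comput. System Sci.}, 71:291--307, 2005.

\bibitem{kw}
D.~Kuzmin and M.~K. Warmuth.
Optimum follow the leader algorithm.
In {\em Proc. COLT}, pages 684--686, 2005.

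\bibitem{mcfadden}
D.~McFadden.
Conditional logit analysis of qualitative choice behavior.
In {\em Frontiers in Econometrics}. Academic Press, 1974.

\bibitem{mr}
D.~McFadden and M.~K. Richter.
Stochastic rationality and revealed stochastic preference.
In {\em Preferences, Uncertainty, and Optimality}. Westview Press, 1990.

\bibitem{np}
L.~Nilsson and M.~Passare.
Mellin transforms of multivariate rational functions.
{\em J. Geom. Anal.}, 23:24--46, 2013.

\bibitem{py}
G.~Papandreou and A.~L. Yuille.
Perturb-and-MAP random fields: Using discrete optimization to learn and sample
from energy models.
In {\em Proc. ICCV}, 2011.

\bibitem{widder}
D.~V. Widder.
{\em The Laplace Transform}.
Princeton University Press, 1941.

\bibitem{yellott}
J.~I. Yellott.
The relationship between Luce's choice axiom, Thurstone's theory of
comparative judgment, and the double exponential distribution.
{\em J. Math. Psych.}, 15:109--144, 1977.

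\end{thebibliography}

\end{document}
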